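\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{{\mathbb H}^2}
\newcommand{\Hs}{{\mathbb H}^3}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\eproof{$\Box$ \medskip}

\begin{document}

\title{\bf \Large $L^p$-bounds for drilling arbitrary geodesics in convex co-compact hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drill a geodesic link of total length $L$ from a convex co-compact hyperbolic 3-manifold, keeping the conformal boundary fixed. We prove that the Schwarzian derivative $\Phi$ between the two projective boundaries is bounded pointwise by six times the absolute Poincar\'e series of the link, so that $\|\Phi\|_1\le 12\pi L$. Nothing is assumed about the lengths of the geodesics, their tubular neighborhoods or the boundary. For incompressible boundary we get $\|\Phi\|_2\le 6\sqrt{\pi L}$. Bridgeman and Bromberg proved a bound of this form for short geodesics, with an inexplicit constant. We also give $L^p$-bounds for every $p$ and every boundary, and show that their exponents are optimal.
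\end{abstract}

\section{Introduction}
Let $\cC$ be a finite union of disjoint simple closed geodesics in a convex co-compact hyperbolic 3-manifold $M$ with conformal boundary $X$. The complement of $\cC$ is again hyperbolizable (see \cite{Koj}). It carries a unique geometrically finite structure $\hat M$ which has rank two cusps along $\cC$ and for which the inclusion into $M$ extends to the identity on the conformal boundary. Both manifolds induce complex projective structures on $X$. The Schwarzian derivative between these is a holomorphic quadratic differential $\Phi$, and its size measures how much the drilling is felt at infinity.

The standard way to compare $M$ with $\hat M$ is to join them by a path of cone-manifolds, following Hodgson and Kerckhoff \cite{HK}. For short geodesics this led to Bromberg's bound on $\|\Phi\|_\infty$, which depends on the injectivity radius of $X$ \cite{Bro1}, and to the bi-Lipschitz drilling theorems of \cite{BrBr, FPS}. Long geodesics can be drilled in this way if they have very large embedded tubes \cite{Bro2}. The tube radius also enters Viaggi's recent linear bound on the change of volume \cite{Via}. The result closest to ours is the following, which is applied in \cite{BBB, BB2}.

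\begin{theorem}[{Bridgeman--Bromberg, \cite[Theorem 1.3]{BB1}}]\label{BB}
There are constants $L_0, c_{\rm drill}>0$ such that, when $X$ is incompressible and no component of $\cC$ is longer than $L_0$, the total length $L_\cC$ of $\cC$ satisfies
$$\|\Phi\|_2\le 2\pi c_{\rm drill}\sqrt{L_\cC}.$$
\end{theorem}

The constant $c_{\rm drill}$ comes from a compactness argument. We will remove the shortness assumption, make the constant explicit and determine what happens for compressible boundary. All of this follows from a pointwise estimate.

Throughout, $M=\Hs/\Gamma$ is orientable, $\Gamma$ is non-elementary with domain of discontinuity $\Omega\neq\emptyset$ and limit set $\Lambda$, and $X=\Omega/\Gamma$. Let $\cL$ be the set of lifts of components of $\cC$ to $\Hs$. We call these {\em lines}. Writing $a_l,b_l$ for the endpoints of $l\in \cL$, the {\em absolute Poincar\'e series}
$$\Theta_\cC=\sum_{l\in\cL}\frac{|a_l-b_l|^2}{|z-a_l|^2|z-b_l|^2}\,|dz|^2$$
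is a $\Gamma$-invariant area form on $\Omega$, and so an area form on $X$.

\begin{theorem}\label{pointwise}
For every $M$ and every $\cC$, at each point of $X$ we have
$$|\Phi|\le 6\,\Theta_\cC.$$
\end{theorem}

As in \cite{BB1}, let $\|\Phi(z)\|$ be the ratio of $|\Phi|$ to the hyperbolic area form and $\|\Phi\|_p$ the $L^p$-norm of this function. Let $L_{\max}$ be the length of the longest component of $\cC$.

\begin{theorem}\label{Lp}
For every $M$, every $\cC$ and $1\le p\le\infty$ the following hold.
\begin{enumerate}
\item $\|\Phi\|_1\le 12\pi L_\cC$.
\item If $X$ is incompressible then $\|\Phi\|_p\le 3\,(4\pi L_\cC)^{1/p}$. In particular
$$\|\Phi\|_2\le 6\sqrt{\pi L_\cC}.$$
\item In general $\|\Phi\|_p\le \frac32\,(14+L_{\max})^{2-2/p}\,(8\pi L_\cC)^{1/p}$.
\end{enumerate}
\end{theorem}

So the conclusion of Theorem \ref{BB} survives if either one of its two hypotheses is dropped. It does not survive if both are dropped, and the exponents above cannot be improved:

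\begin{theorem}\label{sharp}
For $1\le p<\infty$ there is a $c_p>0$ and two families of pairs $(M,\cC)$, with $\cC$ a single geodesic of length $L$, such that
\begin{enumerate}
\item in the first $M$ is Fuchsian, $L\to0$ and $\|\Phi\|_p\ge c_pL^{1/p}$;
\item in the second $M$ is a handlebody, $L\to\infty$ and $\|\Phi\|_p\ge c_pL^{2-1/p}$.
\end{enumerate}
In both families $\liminf\|\Phi\|_1/L\ge\pi$.
\end{theorem}

Passing to a finite cover multiplies both $\|\Phi\|_p^p$ and $L_\cC$ by the degree, so the exponent in Theorem \ref{Lp}(2) is optimal for large $L_\cC$ as well. The best constant in Theorem \ref{Lp}(1) lies between $\pi$ and $12\pi$, and we have not determined it. We use no cone-manifolds, so we say nothing about the bound on the derivative of the cone deformation in \cite[Theorem 1.2]{BB1}.

\medskip

Here is an outline of the proof. Put the point in question at $\infty$, so that each line $l$ is a semicircle of some diameter $d_l$. The two projective coordinates near $\infty$ are related by a map $f(z)=z+a_1/z+\cdots$, and we must show that $|a_1|\le\sum d_l^2$. We use Gr\"otzsch's length-area method: the coefficient $a_1$ records how much $f$, on average, spreads the ends of long parallel segments. When a segment passes under the lines, the continuation of $f$ moves to other sheets, and we must pay for jumping back. Charging such jumps against the area that they free up is the idea of Schramm's transboundary extremal length \cite{Sch}.

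To organize the jumps we use the Ford domain of the drilled group and linking numbers to give each line a {\em height} $\tau_l$. The Gauss--Bonnet theorem is then used twice. On horospherical slices it shows that the isometric disks cover an area of at least $2\pi\sum\tau_l^2$. On the half-plane above a segment, which meets each line at most once, it shows that the jumps total at most $2\pi$ times the sum of the heights of the lines met. This second step is in the spirit of the 6-theorem of Agol and Lackenby \cite{Ago, Lac}. It relies on straightening a pleated surface, as in Gupta--Su \cite{GS}, which we do with Penner's $\lambda$-lengths \cite{Pen}. When the two estimates are combined, the unknown heights disappear on completing a square.

\section{Background}
We use the upper half space $\Hs=\CC\times\R^+$ and call the last coordinate the height of a point. The norm $|x|$, diameters and areas in $\CC$ are Euclidean.

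\subsection{The drilled manifold}\label{drilled}
Write $\hat M=\Hs/\hat\Gamma$ and let $\hat\Omega$ be the domain of discontinuity of $\hat\Gamma$. We use only two properties of $\hat M$. First, $(\Hs\cup\hat\Omega)/\hat\Gamma$ is identified with $(M\cup X)-\cC$ by a homeomorphism that is conformal on the boundary. Second, the meridians of $\cC$ are parabolic in $\hat\Gamma$.

The lines are disjoint and locally finite in $\Hs\cup\Omega$. Let $Y$ be their complement in $\Hs\cup\Omega$. As $Y$ covers $(M\cup X)-\cC$, there is a universal covering map
$$\Pi\colon\Hs\cup\hat\Omega\to Y$$
which is holomorphic on $\hat\Omega$. Its deck group $G$ is the kernel of $\hat\Gamma\to\Gamma$. The lift of $\Phi$ to $\Omega$ is the Schwarzian derivative of any local inverse of $\Pi$.

Fix a point of $\Omega$. After conjugating $\Gamma$ and $\hat\Gamma$ we can assume that this point is $\infty$, that $\Pi(\infty)=\infty$, and that the local inverse there is
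\begin{equation}\label{expansion}
f(z)=z+\frac{a_1}{z}+O(z^{-2}).
\end{equation}
This local inverse extends to a section of $\Pi$, which is necessarily injective, over any simply connected open set of $Y$ containing $\infty$. If $\Lambda\subset\{|z|\le R_0\}$ then all lines lie in the half ball $\{|x|\le R_0\}$, and the complement $Y_0$ of this half ball is such a set.

Let $d_l=|a_l-b_l|$. In the coordinate $u=1/z$, at $u=0$ we have
\begin{equation}\label{atinfinity}
\Phi=-6a_1\,du^2,\qquad \Theta_\cC=\sum_{l}d_l^2\,|du|^2.
\end{equation}

\subsection{Ford domains}
A M\"obius transformation $h$ not fixing $\infty$, with lower left entry $c$, has {\em isometric radius} $\tau(h)=1/|c|$. On $\Hs\cup\CC$ it has conformal factor
$$|h'(x)|=\frac{\tau(h)^2}{|x-h^{-1}\infty|^2},$$
and it multiplies the height of $x$ by this factor. The {\em isometric disk} and {\em isometric hemisphere} of $h$ have center $h^{-1}\infty$ and radius $\tau(h)$. The map $h$ takes its isometric hemisphere to that of $h^{-1}$ by a Euclidean isometry. We set $\tau(1)=\infty$.

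Let $H$ be a torsion free Kleinian group with $\infty$ in its domain of discontinuity. Then only the identity fixes $\infty$. The centers $h^{-1}\infty$ of the other elements are bounded and accumulate only on the limit set, and
\begin{equation}\label{summable}
\sum_{h\ne1}\tau(h)^4<\infty.
\end{equation}
Let $\rho_H(x)=\sup_{h\in H}|h'(x)|\ge1$. Then $\rho_H(hx)|h'(x)|=\rho_H(x)$, and $\rho_H$ is finite and continuous on the complement of $H\infty$ in the domain of discontinuity. The {\em Ford domain} $\{\rho_H=1\}\cap\Hs$ is a locally finite convex fundamental polyhedron. In the domain of discontinuity, almost every orbit meets $\{\rho_H=1\}$ exactly once. For a Fuchsian group the same construction in the upper half plane gives a fundamental polygon, which has finitely many sides if $H$ is finitely generated. For these facts and for Poincar\'e's polygon theorem see \cite{Bea}.

We write $\rho=\rho_G$ and let $D=\{w\in\CC:\rho(w)>1\}$ be the union of the open isometric disks of $G$. It is a bounded set. The metric $\rho|dw|$ is $G$-invariant, so it descends under $\Pi$ to a metric $\varrho|dz|$ on $\Omega-\{\infty\}$. For $p,q\in\hat\Omega-G\infty$ we define
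$$c(p,q)=|p-q|\sqrt{\rho(p)\rho(q)}.$$
Summed over finer and finer subdivisions of a smooth path, $c$ converges to the $\rho$-length of the path.

\subsection{Heights of lines}
Orient the lines and let $V$ be the real vector space with basis $\cL$. Taking the linking numbers of a loop in $Y$ with all the lines gives a homomorphism $G\to V$, written $g\mapsto[g]$. A meridian of $l$ maps to $\pm l$. For $t>0$ let $V_t$ be the span of the classes $[g]$ with $\tau(g)>t$. By \eqref{summable} it has finite dimension. It decreases with $t$ and does not change when $t$ is increased slightly.

Enumerate $\cL$ in any way, and call the last line in the support of a non-zero vector its {\em leading line}. The non-zero vectors of an $n$-dimensional subspace have exactly $n$ different leading lines. We define the {\em height} $\tau_l\ge0$ by requiring that $\tau_l>t$ exactly when $l$ is the leading line of a vector in $V_t$. If $V(I)$ is the span of a set of lines $I$, we then have
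\begin{equation}\label{heights}
\dim V_t=\#\{l:\tau_l>t\},\qquad \dim\big(V_t\cap V(I)\big)\le\#\{l\in I:\tau_l>t\}.
\end{equation}

\section{Gauss--Bonnet bounds for Ford domains}
Our first estimate says that tall lines force the isometric disks to cover a large area.

\begin{prop}\label{areabound}
We have $\area(D)\ge2\pi\sum_l\tau_l^2$.
\end{prop}

{\bf Proof:} The horizontal plane at height $t>0$ meets finitely many isometric hemispheres of $G$, in circles of radii $\sqrt{\tau(g)^2-t^2}$. Let $a(t)$ be the area of the union of the disks that they bound. Discarding countably many $t$, we assume that the plane is transverse to each hemisphere and to each geodesic in which two of them meet, and that it contains no isolated point of intersection of three of them. The boundary of the union then consists of finitely many circular arcs. Let $\kappa(t)$ be the sum of the angles these arcs subtend at their centers. A radius $r$ changes at the rate $-t/r$, so $a'(t)=-t\kappa(t)$. We will show that
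\begin{equation}\label{genus}
4\pi\dim V_t\le\kappa(t).
\end{equation}
Since $a$ is decreasing and bounded by $\area(D)$, it will follow from \eqref{heights} that
$$\area(D)\ge\int_0^\infty t\kappa(t)\,dt\ge 4\pi\int_0^\infty t\dim V_t\,dt=2\pi\sum_l\tau_l^2.$$

Take a closed half ball $B$ about the origin that contains all the isometric hemispheres in its interior. Take it so large that each non-trivial element of $G$ moves every point outside its interior to a height less than $t$. Let $U\subset Y$ be the image under $\Pi$ of the part of $B$ at height $\ge t$. It is compact and connected, and it is also the image of the part of the Ford domain in $B$ at height $\ge t$. Its boundary consists of a cap, coming from $\partial B$, together with the slice of the Ford domain at height $t$ with its circular arcs glued in pairs by Euclidean isometries.

Near a point of the glued arcs, $U$ is modeled on a union of horoballs whose boundaries pass through that point. The tangent cone of the complement is an intersection of half spaces, and by the choice of $t$ it has non-empty interior. So $U$ is a manifold with boundary. Since the face angles of a convex cone add up to at most $2\pi$, the total angle of $\partial U$ at each corner is at most $2\pi$.

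Let $S$ be the component of $\partial U$ containing the cap and let $n$ be its genus. We apply the Gauss--Bonnet theorem to $S$ minus the cap, with its Euclidean metric. The outer circle contributes $2\pi$, each arc contributes minus the angle it subtends, and the corners contribute non-negative amounts. Therefore
$$2\pi(1-2n)\ge2\pi-\kappa(t),$$
that is, $4\pi n\le\kappa(t)$.

Now view $S$ as a closed surface in $\Hs\cong\R^3$ and let $W$ be the compact region it bounds. Then $\dim H_1(W;\R)=n$. On the far side of the cap lies $\Pi(\Hs-B)$, which is connected, disjoint from $U$ and accumulates at $\infty$. Hence $U\subset W$. Each line is connected, unbounded in $\Hs$ and disjoint from $S$, so $W\subset Y$.

If $g\neq1$ and $\tau(g)>t$, then $g$ takes the top of its isometric hemisphere to the top of that of $g^{-1}$. The horizontal segment joining these points projects to a loop in $U$ with class $[g]$. So $V_t$ lies in the image of $H_1(W;\R)$, and $\dim V_t\le n$. This proves \eqref{genus}. \eproof

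One dimension lower we need an inequality in the opposite direction.

\begin{prop}\label{fuchsian}
Let $H$ be a finitely generated torsion free Fuchsian group with $\infty$ in its domain of discontinuity and with $\Hp/H$ a planar surface. Let $E=\{u\in\R:\rho_H(u)>1\}$, and let $W_t\subset H_1(H;\R)$ be spanned by the classes of the elements with $\tau(h)>t$. Then the length of $E$ satisfies
$$|E|\le2\pi\int_0^\infty\dim W_t\,dt.$$
\end{prop}

{\bf Proof:} The sides of the Ford polygon project to a finite graph $T$ in $\Hp/H$, some of whose edges run off to infinity. The complement of $T$ is connected and the surface is planar, so $T$ has no cycles. Each edge $\varepsilon$ comes from two sides paired by an element $h_\varepsilon$. These are circular arcs of radius $\tau(h_\varepsilon)$ that subtend the same angle $\theta_\varepsilon$. Every point of $E$ lies directly below a side, so
\begin{equation}\label{Esum}
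|E|\le\sum_\varepsilon2\theta_\varepsilon\tau(h_\varepsilon)=\int_0^\infty\sum_{\tau(h_\varepsilon)>t}2\theta_\varepsilon\,dt.
\end{equation}

Fix $t$. Let $\cE$ be the set of edges $\varepsilon$ such that the class of $h_\varepsilon$ lies in $W_t$, and let $\cV$ be the set of vertices all of whose edges are in $\cE$. The region directly above a side is a hyperbolic triangle with one vertex at $\infty$. Its area is $\theta_\varepsilon$, which therefore equals $\pi$ minus its other two angles. These angles add up to $2\pi$ around each vertex of $T$. Hence
\begin{equation}\label{anglesum}
\sum_{\varepsilon\in\cE}2\theta_\varepsilon\le2\pi(\#\cE-\#\cV).
\end{equation}

By Poincar\'e's theorem $H_1(H;\R)$ is generated by the oriented edges, with one relation for each vertex: the signed sum of its edges is zero. Consider a combination of these relations that involves only edges of $\cE$, and let $\varphi(v)$ be the coefficient of the relation at $v$. If an edge is not in $\cE$ then $\varphi$ takes the same value at its two ends, where an end at infinity is given the value $0$.

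No vertex has exactly one edge outside $\cE$, as its relation would put that edge in $\cE$. So from any $v\notin\cV$ we can follow edges outside $\cE$ without backtracking. As $T$ has no cycles we eventually run off to infinity, and so $\varphi(v)=0$. The relations among the edges of $\cE$ thus form a space of dimension at most $\#\cV$, giving $\dim W_t\ge\#\cE-\#\cV$. With \eqref{anglesum} this bounds the integrand in \eqref{Esum} by $2\pi\dim W_t$. \eproof

\section{Length bounds for punctured planes}
Let $P_s$ be the vertical half-plane $\{\Re z=s\}$ in $\Hs$. The goal of this section is the following estimate.

\begin{prop}\label{lengthbound}
For all large $R$ and almost every $s\in[-R,R]$,
$$|f(s+iR)-f(s-iR)|\le\int_{\{|y|\le R,\ s+iy\in\Omega\}}\varrho(s+iy)\,dy+2\pi\sum_{l\cap P_s\neq\emptyset}\tau_l.$$
\end{prop}

We first prove a version for a finite chain of points, and then deal with the limit set.

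\subsection{Straightening a pleated disk}

\begin{lemma}\label{disk}
Let $I$ be a set of $k\ge0$ lines and let $m_1,\dots,m_k\in G$ be meridians, one for each line of $I$. Let $p_0,\dots,p_n\in\hat\Omega-G\infty$ and $q=(m_k\cdots m_1)^{-1}p_n$. If $\rho(p_0)=\rho(q)=1$ then
$$|p_0-q|\le\sum_{j=1}^nc(p_{j-1},p_j)+2\pi\sum_{l\in I}\tau_l.$$
\end{lemma}

{\bf Proof:} For $k=0$ this follows from the triangle inequality, so let $k\ge1$. We can assume $p_{j-1}\ne p_j$.

\medskip
{\em The Fuchsian model.} Put $g_i=m_i\cdots m_1$ and $x_i=g_i\infty$, with $g_0=1$, and let $\xi_i$ be the fixed point of the parabolic $m_i$. For $i\ge1$ we have $[g_i]\neq0$, so $x_i\neq\infty$. The $\xi_i$ are limit points. Thus
$$p_0,\ \dots,\ p_n,\ x_k,\ \xi_k,\ x_{k-1},\ \dots,\ x_1,\ \xi_1$$
is a list of points of $\CC$ in which consecutive terms are distinct. Choose real numbers $p_0^*<\dots<p_n^*<x_k^*<\xi_k^*<\dots<x_1^*<\xi_1^*$ with the same distances between consecutive terms, and let $x_0^*=\infty$. These are the vertices of an ideal polygon $\Delta\subset\Hp$, which we triangulate by the diagonals from $\infty$.

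Let $m_i^*$ be the real parabolic that fixes $\xi_i^*$ and takes $x_{i-1}^*$ to $x_i^*$. It pairs the two sides of $\Delta$ at $\xi_i^*$. By Poincar\'e's theorem the $m_i^*$ freely generate a Fuchsian group $H$, with a fundamental polygon bounded by these $2k$ sides. The quotient is a disk with $k$ punctures. The point $\infty$ is in the domain of discontinuity, and $J=[-\infty,x_k^*]$ is a fundamental interval for the complement of the limit set in $\R\cup\{\infty\}$. The translates of $\Delta$ give an ideal triangulation of a convex subset of $\Hp$. Let $\sigma\colon H\to G$ be the homomorphism with $\sigma(m_i^*)=m_i$, and let $q^*=(m_k^*\cdots m_1^*)^{-1}p_n^*$.

\medskip
{\em Comparison.} We claim that
\begin{equation}\label{dominate}
\tau(h)\le\tau(\sigma h),\qquad \rho_H(p_j^*)\le\rho(p_j),\qquad\rho_H(q^*)\le\rho(q),\qquad|p_0-q|\le|p_0^*-q^*|.
\end{equation}
For vectors in $\CC^2$, taken up to sign, let $\lambda(u,v)=|\det(u,v)|$, and let $e=(1,0)$. Then
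$$\lambda(e,he)=\tau(h)^{-1},\qquad\lambda(e,h(p,1))=|h'(p)|^{-1/2},\qquad\lambda((p,1),(p',1))=|p-p'|.$$
We give each vertex $y$ of $\Delta$ a complex vector $v(y)$ and a real vector $v^*(y)$. Set $v(p_j^*)=(p_j,1)$, $v(x_i^*)=g_ie$ and $v(\xi_i^*)=(\xi_i,1)$. Set $v^*(\infty)=e$, and for finite $y$ set $v^*(y)=|\beta|(y,1)$, where $\beta$ is the second coordinate of $v(y)$. Write
$$\lambda_{yy'}=\lambda(v(y),v(y')),\qquad\lambda^*_{yy'}=\lambda(v^*(y),v^*(y')).$$
By construction $\lambda^*_{yy'}=\lambda_{yy'}\ne0$ for every edge $yy'$ of the triangulation of $\Delta$.

Now $m_i$ fixes $v(\xi_i^*)$ and takes $v(x^*_{i-1})$ to $v(x_i^*)$. So the two sides at $\xi_i^*$ have the same $\lambda$, and hence the same $\lambda^*$. As $m_i^*$ fixes $v^*(\xi_i^*)$, it must take $v^*(x_{i-1}^*)$ to $v^*(x_i^*)$. Therefore $v$ and $v^*$ extend to the vertices of all translates of $\Delta$, with $v(hy)=\sigma(h)v(y)$ and $v^*(hy)=hv^*(y)$, and $\lambda^*=\lambda\neq0$ on every edge.

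For any two vertices we have $\lambda^*_{yy'}\ge\lambda_{yy'}$. This follows by induction on the number of edges crossed by the geodesic $yy'$. If $ab$ is one of these edges, the four sides of the quadrilateral $yay'b$ cross fewer edges. Ptolemy's equality for the real vectors and Ptolemy's inequality for the complex ones give
$$\lambda^*_{yy'}\lambda_{ab}=\lambda^*_{ya}\lambda^*_{y'b}+\lambda^*_{yb}\lambda^*_{y'a}\ge\lambda_{ya}\lambda_{y'b}+\lambda_{yb}\lambda_{y'a}\ge\lambda_{yy'}\lambda_{ab}.$$

The pairs $(\infty,h\infty)$ and $(\infty,hp_j^*)$ now give the first two inequalities of \eqref{dominate}. The geodesic from $q^*$ to $\infty$ is a translate of the edge $p_n^*x_k^*$. So if $v(q^*)=\beta(q,1)$ then $v^*(q^*)=|\beta|(q^*,1)$, and the pairs $(\infty,hq^*)$ and $(p_0^*,q^*)$ give the other two.

\medskip
{\em The estimate in the model.} Cutting $J$ and moving its last piece, we see that
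$$(-\infty,p_0^*)\cup[p_0^*,p_n^*]\cup(q^*,+\infty)$$
is also a fundamental set, up to finitely many points. The three pieces are disjoint and contain no point of $H\infty$. In particular $p_0^*\le q^*$.

For $h\neq1$ the function $|h'|^{-1/2}$ is the absolute value of a non-constant affine function, and it has no zero on the three pieces. By \eqref{dominate} it is at least $1$ at $p_0^*$ and at $q^*$. So $|h'|<1$ on the two half-lines, and their non-trivial translates lie in the set $E$ of Proposition \ref{fuchsian}.

The limit set of $H$ has length zero. Thus almost every point of $[p_0^*,q^*]-E$ has the form $hu$ with $u\in[p_0^*,p_n^*]$ and $|h'(u)|=\rho_H(u)$. For all but countably many $u$ only one $h$ satisfies this equation, so
$$q^*-p_0^*\le|E|+\int_{p_0^*}^{p_n^*}\rho_H(u)\,du.$$

On $[p_0^*,p_n^*]$ the function $\rho_H^{-1/2}$ is an infimum of positive affine functions, so it is concave. On $[p_{j-1}^*,p_j^*]$ it therefore lies above its linear interpolation. Integrating and using \eqref{dominate} we get
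$$\int_{p_{j-1}^*}^{p_j^*}\rho_H(u)\,du\le(p_j^*-p_{j-1}^*)\sqrt{\rho_H(p_{j-1}^*)\rho_H(p_j^*)}\le c(p_{j-1},p_j).$$

Finally, the $m_i$ are meridians of distinct lines, so $h\mapsto[\sigma h]$ embeds $H_1(H;\R)$ in $V(I)$. By \eqref{dominate} it takes $W_t$ into $V_t$. Proposition \ref{fuchsian} and \eqref{heights} give
$$|E|\le2\pi\int_0^\infty\#\{l\in I:\tau_l>t\}\,dt=2\pi\sum_{l\in I}\tau_l.$$
As $|p_0-q|\le q^*-p_0^*$, the lemma follows. \eproof

\subsection{Crossing the limit set}
Since $\Gamma$ is convex co-compact, it has a finite sided Dirichlet polyhedron whose closure is compact in $\Hs\cup\Omega$. Only finitely many lines meet it. Cut the polyhedron along one plane through each of these lines. We call the closures in $\Hs\cup\Omega$ of the pieces, and their translates, {\em cells}. The cells are compact and convex, form a locally finite cover of $\Hs\cup\Omega$, and have interiors that miss the lines.

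For a cell $K$ the set $K\cap Y$ is star-shaped about any interior point in the Klein model, so it lifts homeomorphically under $\Pi$. The group $\hat\Gamma$ acts freely on these {\em lifted cells} with finitely many orbits. For two cells, $K\cap K'\cap Y$ is a convex set with finitely many lines removed, so it has finitely many components. Hence each lifted cell meets only finitely many others.

\begin{lemma}\label{weights}
We can equivariantly assign to each lifted cell $\tilde K$ a point $w(\tilde K)\in\hat\Omega-G\infty$ and a set $A(\tilde K)\subset\hat\Omega$, and assign weights $\omega(K)$ to all but finitely many cells, so that:
\begin{enumerate}
\item $A(\tilde K)$ contains a neighborhood in $\hat\Omega$ of $\tilde K\cap\hat\Omega$, and contains $w(\tilde K')$ whenever $\tilde K'$ meets $\tilde K$;
\item if $\tilde K$ is a lift of a weighted cell $K$ then $c(p,q)\le\omega(K)$ for all $p,q\in A(\tilde K)$;
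\item $\sum\omega(K)\diam(K)<\infty$, the sum being over the weighted cells.
\end{enumerate}
\end{lemma}

{\bf Proof:} Choose the points $w(\tilde K)$ equivariantly in $\hat\Omega-\hat\Gamma\infty$. Choose representatives $\tilde K_1,\dots,\tilde K_r$ of the orbits of lifted cells, lying over cells $K_i$ that do not contain $\infty$. There is a compact set $A\subset\hat\Omega-\{\infty\}$ that satisfies (1) for all the $\tilde K_i$, and we put $A(\gamma\tilde K_i)=\gamma A$ for $\gamma\in\hat\Gamma$.

There is a $\delta>0$ such that for all but finitely many $\gamma\in\hat\Gamma$ the point $\gamma^{-1}\infty$ is finite and at distance at least $\delta$ from $A$. If this holds for every element of the coset $G\gamma$, then for $p,q\in A$
$$c(\gamma p,\gamma q)=|p-q|\sup_{g\in G}|(g\gamma)'(p)|^{1/2}\sup_{g\in G}|(g\gamma)'(q)|^{1/2}\le\frac{\diam A}{\delta^2}\sup_{g\in G}\tau(g\gamma)^2.$$
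We take the right hand side as the weight of the cell under $\gamma\tilde K_i$. This gives (2), and $\sum\omega(K)^2<\infty$ by \eqref{summable} for $\hat\Gamma$.

In the same way, $\diam(\gamma K_i)$ is at most a constant times $\tau(\gamma)^2$ for all but finitely many $\gamma\in\Gamma$. After leaving finitely many more cells unweighted, we have $\sum\diam(K)^2<\infty$. Now (3) follows from the Cauchy--Schwarz inequality. \eproof

{\bf Proof of Proposition \ref{lengthbound}:} Take $R>R_0$ so large that $f(z)\notin D$ when $|z|\ge R$. The set of $s$ for which a cell $K$ meets $P_s$ has measure at most $\diam K$. By Lemma \ref{weights}(3), for almost every $s$ the weights of the cells meeting $P_s$ have a finite sum. Fix such an $s$ which is not the real part of an endpoint of a line. Then each line meets $P_s$ at most once, and does so transversely.

Let $\eta>0$. Choose a finite set of cells $\cK$ that includes the unweighted cells and all the cells containing $s\pm iR$, such that the other cells meeting $P_s$ have total weight less than $\eta$. Let $Z$ be the union of the cells in $\cK$. For $\epsilon>0$ let
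$$\alpha(y)=(s+iy,\epsilon),\qquad|y|\le R.$$
Since $Z$ is compact in $\Hs\cup\Omega$ and meets only finitely many cells, we can choose $\epsilon$ so small, and generic, that the following hold.
\begin{itemize}
\item The segment $\alpha$ misses the lines and has its endpoints in $Z$.
\item If $\alpha(y)\in Z$ then the vertical segment from $\alpha(y)$ down to $s+iy$ lies in $Y$. Any lift of $\alpha(y)$ then has a {\em foot} in $\hat\Omega-G\infty$, obtained by lifting this segment.
\item If moreover the lift of $\alpha(y)$ lies in a lifted cell $\tilde K$, then its foot lies in $A(\tilde K)$. Here we use Lemma \ref{weights}(1).
\end{itemize}

Lift $\alpha$ to a path $\tilde\alpha$ starting at $f(\alpha(-R))$. The segment $\alpha$ is the bottom of a rectangle in $P_s$ whose other three sides lie in $Y_0$. The rectangle meets a finite set $I$ of lines, once each. So $\tilde\alpha$ ends at $m_k\cdots m_1f(\alpha(R))$, where the $m_i$ are meridians, one for each line of $I$.

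Each cell is the intersection of a bounded number of half spaces. So there is a number $b$, independent of $\eta$ and $\epsilon$, such that $\alpha$ meets each cell in at most $b$ intervals. We can therefore find $-R=y_0<\dots<y_n=R$ and lifted cells $\tilde K_j\supset\tilde\alpha([y_{j-1},y_j])$, lying over cells $K_j$, such that no cell occurs more than $b$ times among the $K_j$. Let $p_j$ be the foot of $\tilde\alpha(y_j)$ if $\alpha(y_j)\in Z$, and let $p_j=w(\tilde K_j)$ otherwise. Then
$$p_0=f(s-iR),\qquad p_n=m_k\cdots m_1f(s+iR).$$

If $K_j\notin\cK$, then $p_{j-1},p_j\in A(\tilde K_j)$ and so $c(p_{j-1},p_j)\le\omega(K_j)$. These terms add up to at most $b\eta$.

If $K_j\in\cK$, then the whole rectangle below $\alpha([y_{j-1},y_j])$ lies in $Y$. So $p_{j-1}$ and $p_j$ are the ends of a lift of the segment from $s+iy_{j-1}$ to $s+iy_j$, which lies in $\Omega$. We insert enough points along this lift that the sum of $c$ over them is within $\eta/n$ of $\int_{y_{j-1}}^{y_j}\varrho(s+iy)\,dy$.

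Lemma \ref{disk}, applied to the enlarged chain, gives the stated inequality with an error of at most $(b+1)\eta$. Let $\eta\to0$. \eproof

\section{Nehari type bounds for compressible boundary}
Nehari's theorem \cite{Neh} says that a univalent map $F$ on a disk of radius $r$ has Schwarzian derivative $|SF|\le6/r^2$ at the center. Equivalently, the Schwarzian has hyperbolic norm at most $3/2$. If $X$ is incompressible in $M$ then it is also incompressible in $\hat M$. Both developing maps are then univalent, so
\begin{equation}\label{nehari}
\|\Phi\|_\infty\le3.
\end{equation}
In general we have the following substitute.

\begin{prop}\label{sup}
For every $M$ and $\cC$ we have $\|\Phi\|_\infty\le\frac32(14+L_{\max})^2$.
\end{prop}

We use two classical facts. If a map of the form \eqref{expansion} is univalent on $\{|z|>r\}$, then $|a_1|\le r^2$ and the image contains $\{|w|>2r\}$ \cite[Chapter 1]{Pom}. The hyperbolic metric on $\CC-\{0,1\}$ has density at least $1/\big(|z|(K_0+|\log|z||)\big)$, where $K_0<4.38$ \cite{Hem}. Our use of the second fact follows Beardon and Pommerenke \cite{BP}.

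\medskip
{\bf Proof:} Normalize as in Section \ref{drilled}, and also so that $\Lambda$ has diameter $1$ and contains $0$ and $1$. Let $\epsilon\in(0,1]$ be the largest distance from a point of $\Lambda$ to $\{0,1\}$. By symmetry we can assume it is attained at a point $\zeta$ with $\epsilon=|\zeta|\le|\zeta-1|\le1$.

In the coordinate $u=1/z$, the map $u\mapsto\frac{\zeta}{\zeta-1}(1-u)$ takes $\Omega$ into $\CC-\{0,1\}$. At $u=0$ both it and its derivative have modulus $\epsilon/|\zeta-1|\in[\epsilon,1]$. So the hyperbolic density of $\Omega$ at $u=0$ is at least $1/(K_0+\log(1/\epsilon))$, and by \eqref{atinfinity}
$$\|\Phi(\infty)\|\le6|a_1|\big(K_0+\log(1/\epsilon)\big)^2.$$
Since $f$ is univalent on $\{|z|>1\}$ we have $|a_1|\le1$. If $\epsilon\ge e^{-L_{\max}/2}/10$ this gives $\|\Phi(\infty)\|\le6(7+L_{\max}/2)^2$, as required.

Suppose that $\epsilon<e^{-L_{\max}/2}/10$. The limit set lies in the closed disks of radius $\epsilon$ about $0$ and $1$. If a line $l$ had an endpoint in each disk, then on $\Lambda$ the function $\log|(z-a_l)/(z-b_l)|$ would omit the interval $[-L_{\max}/2,L_{\max}/2]$. But a generator of the stabilizer of $l$ shifts this function by a non-zero amount of size at most $L_{\max}$. The orbit of a third limit point gives a contradiction.

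So every line lies in one of the two half balls over the disks. The complement of these half balls is simply connected, and hence $f$ is univalent outside the two disks. As $f(\{|z|>2\})$ contains $\{|w|>4\}$, we have $|f|\le4$ near the two boundary circles. Computing $a_1=\frac1{2\pi i}\oint f\,dz$ around these circles gives $|a_1|\le8\epsilon$. The function $\epsilon(K_0+\log(1/\epsilon))^2$ is increasing on $(0,1]$, and its value at $1/10$ is less than $4.9$. Thus $\|\Phi(\infty)\|\le6\cdot7^2$ in this case. \eproof

\section{Proof of Theorems \ref{pointwise}, \ref{Lp} and \ref{sharp}}

{\bf Proof of Theorem \ref{pointwise}:} By \eqref{atinfinity} we must show that $|a_1|\le\sum d_l^2$, and we can assume the sum is finite. Rotating both $z$ and $w$ by an angle $\theta$ multiplies $a_1$ by $e^{2i\theta}$, so we can also assume $a_1=-|a_1|$. Let $Q$ be the square $|\Re z|,|\Im z|\le R$, with $R$ large.

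The Jordan curve $f(\partial Q)$ encloses the area
$$\frac1{2i}\oint_{\partial Q}\bar f\,df=4R^2+\frac1{2i}\oint_{\partial Q}\left(\frac{\bar a_1}{\bar z}-\frac{a_1\bar z}{z^2}\right)dz+O(1/R)=4R^2+O(1/R),$$
since the middle integral changes sign under $z\mapsto iz$. The integral of $\varrho^2$ over $Q\cap\Omega$ is the area of the set of $w\in\hat\Omega$ with $\rho(w)=1$ and $\Pi(w)\in Q$. This set is disjoint from $D$, and both sets are enclosed by $f(\partial Q)$. Using $\varrho\le(1+\varrho^2)/2$ and Proposition \ref{areabound} we get
\begin{equation}\label{areaside}
\int_{Q\cap\Omega}\varrho\le4R^2-\frac12\area(D)+O(1/R)\le4R^2-\pi\sum_l\tau_l^2+O(1/R).
\end{equation}

On the other hand, by \eqref{expansion}
$$\Im\big(f(s+iR)-f(s-iR)\big)=2R+\frac{2R|a_1|}{s^2+R^2}+O(1/R^2),$$
and the integral of this over $s\in[-R,R]$ is $4R^2+\pi|a_1|+O(1/R)$. The set of $s$ for which $l$ meets $P_s$ has measure at most $d_l$. So integrating Proposition \ref{lengthbound} gives
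$$4R^2+\pi|a_1|\le\int_{Q\cap\Omega}\varrho+2\pi\sum_ld_l\tau_l+O(1/R).$$
Combining this with \eqref{areaside} and letting $R\to\infty$ we obtain
$$|a_1|\le\sum_l\left(2d_l\tau_l-\tau_l^2\right)\le\sum_ld_l^2.$$
\eproof

{\bf Proof of Theorem \ref{Lp}:} Take a component of $\cC$ of length $L$, and conjugate so that one of its lifts has endpoints $0$ and $\infty$. The term of $\Theta_\cC$ for this lift is $|dz|^2/|z|^2$. By unfolding, the terms for all the lifts together have integral over $X$ equal to that of $|dz|^2/|z|^2$ over $\Omega\cap\{1\le|z|<e^L\}$, which is at most $2\pi L$. So $\int_X\Theta_\cC\le2\pi L_\cC$, and (1) follows from Theorem \ref{pointwise}.

For (2) and (3) we use $\|\Phi\|_p\le\|\Phi\|_1^{1/p}\|\Phi\|_\infty^{1-1/p}$ with \eqref{nehari} and Proposition \ref{sup} respectively. \eproof

{\bf Proof of Theorem \ref{sharp}:} In both families $\cC$ is the projection of the axis of $z\mapsto e^Lz$. We put $z=e^\zeta$ and let $F$ be a lift of $\zeta\mapsto e^\zeta$ through $\Pi$. By the chain rule for the Schwarzian,
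$$\Phi=\left(SF+\tfrac12\right)d\zeta^2.$$

(1) Let $M$ be Fuchsian of genus two, with $\cC$ a simple closed geodesic of length $L\to0$ on its totally geodesic surface. One component of $\Omega$ corresponds to the strip $0<\Im\zeta<\pi$, with hyperbolic metric $|d\zeta|/\sin(\Im\zeta)$. The map $F$ is univalent there, as $X$ is incompressible. The curve on $X$ corresponding to $\zeta\mapsto\zeta+L$ is joined to $\cC$ by an annulus, so it is parabolic in $\hat M$. After a M\"obius change of the target, $F$ is holomorphic and $F(\zeta+L)=F(\zeta)+L$.

Thus $F'$ has average $1$ on each horizontal segment of length $L$. By Koebe's distortion theorem $F'\to1$, and so $SF\to0$, uniformly on each strip $\delta\le\Im\zeta\le\pi-\delta$. By the collar lemma the quotient of this strip by $\zeta\mapsto\zeta+L$ embeds in $X$ when $L$ is small. Counting both components of $X$ and letting $\delta\to0$ we get
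$$\liminf_{L\to0}\frac{\|\Phi\|_p^p}{L}\ge2^{1-p}\int_0^\pi(\sin y)^{2p-2}\,dy.$$
The right hand side is positive, and equals $\pi$ when $p=1$.

(2) Let $\Gamma$ be the Schottky group generated by $z\mapsto e^Lz$ and a fixed transformation pairing two disjoint round disks in $\{1<|z|<2\}$. The axis projects to a simple closed geodesic of length $L$, and the annulus $\{2<|z|<e^L\}$ embeds in $X$. The core of the annulus links the axis once, so it has infinite order in $G$. Hence $F$ is univalent on the strip $\log2<\Re\zeta<L$.

By Nehari's theorem $|SF+\frac12|\ge\frac12-6/r^2$ at distance $r$ from the boundary of the strip. Integrating over the annulus gives $\|\Phi\|_1\ge\pi L-O(1)$. On the middle half of the strip we have $|SF+\frac12|\ge\frac14$ for large $L$. By comparison with the annulus, the hyperbolic metric of $X$ has density $O(1/L)$ there. So $\|\Phi(z)\|^p$ times the hyperbolic area form is at least a constant multiple of $L^{2p-2}|d\zeta|^2$, on a region whose Euclidean area is comparable to $L$. Therefore $\|\Phi\|_p^p$ is at least a constant multiple of $L^{2p-1}$. \eproof

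\end{document}
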